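\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}\newcommand{\cO}{\mathcal O}\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sel}{Sel}\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Vol}{Vol}\DeclareMathOperator{\Mass}{Mass}\DeclareMathOperator{\diag}{diag}
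\DeclareMathOperator{\hgt}{ht}\DeclareMathOperator*{\Avg}{Avg}

\title{Counting double cosets in $\SL_3$ with applications to\\ thin families of cubic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shankar, Siad and Swaminathan bounded the average size of the $2$-torsion in the class groups of unit-monogenised cubic fields and, more generally, of fields defined by cubics with fixed leading and constant coefficients. We give a simpler proof of their bounds, with the same constants. We count double cosets of two orthogonal groups in $\SL_3(\Q)$. The cusps are then controlled by a short count of flags in a lattice, and the main term needs only the qualitative Howe--Moore theorem. The same count gives their bounds for $2$-Selmer groups.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The heuristics of Cohen--Lenstra and Cohen--Martinet \cite{CL,CM} describe the class group of a random number field. Among the few proven cases are the average size of the $3$-torsion for quadratic fields, due to Davenport and Heilbronn \cite{DH}, and that of the $2$-torsion for cubic fields, due to Bhargava \cite{Bh}. The latter is $5/4$ for totally real fields and $3/2$ for complex ones.

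Global conditions on the fields can change these values. Bhargava, Hanke and Shankar \cite{BHS} found that they become $3/2$ and $2$ when the ring of integers has a single generator. Shankar, Siad and Swaminathan \cite{SSS} treated the much thinner family in which the generator is a unit, and obtained upper bounds that they expect to be sharp. One of these bounds has since been used to produce infinitely many cubic fields whose class group has $2$-rank exactly one \cite{BSSS}.

In this paper we reprove the bounds of \cite{SSS} by a shorter route, quoting no result of that paper. We prove all of its unconditional upper bounds on averages. We do not treat its conditional statement that the bounds become equalities under an unproved tail estimate.

\subsection{Results on unit-monogenised cubic fields}

A \emph{unit-monogenised} cubic field is a cubic field $K$ together with a unit $\theta$ such that $\cO_K=\Z[\theta]$. If $\theta$ has minimal polynomial $x^3+bx^2+cx\pm1$, the \emph{balanced height} of the pair is $\max\{|b|,|c|\}$ and its \emph{weighted height} is $\max\{|b|,|c|^{1/2}\}$. A bound on an average always refers to its limit superior.

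\begin{thm}[{\cite[Theorems 1 and 2]{SSS}}]\label{t1}
The average of $\#\Cl(K)[2]$ over unit-monogenised cubic fields is at most
\begin{itemize}
\item[\rm(a)] $2+3/56$ for totally real fields ordered by balanced height;
\item[\rm(b)] $2+3/364$ for totally real fields ordered by weighted height;
\item[\rm(c)] $3+3/14$ for complex fields ordered by weighted height.
\end{itemize}
\end{thm}

\subsection{Results on more general families}

Fix nonzero integers $a,d$ and $k\in\{1,2\}$. For a ring $R$, let $U(R)\cong R^2$ be the set of polynomials
\[
f=ax^3+bx^2+cx+d\qquad(b,c\in R).
\]
Put $\hgt(f)=\max\{|b|,|c|^{1/k}\}$, so that $k=1$ gives the balanced height and $k=2$ the weighted height. Write $K_f$ for the cubic algebra generated by a root $\theta$ of $f$, and set
\[
\epsilon=-ad\,\theta\in K_f^\times .
\]
We call $f\in U(\Z_p)$ \emph{maximal} if it is separable and $\langle1,a\theta,a\theta^2+b\theta\rangle$ is the maximal order of $K_f$. By Dedekind's criterion this depends only on $f$ modulo $p^2$. The separable elements of $U(\R)$ form three open sets: $D_0$ (three real roots of the same sign), $D_1$ (three real roots of mixed signs) and $D_2$ (one real root).

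An \emph{acceptable family} $\Sigma$ is specified by a set $\Sigma_\infty\in\{D_0,D_1,D_0\cup D_1,D_2\}$ and by nonempty open sets $\Sigma_p\subset U(\Z_p)$ of maximal polynomials with boundary of measure zero. For large $p$, the set $\Sigma_p$ must contain every $f$ with $p^2\nmid\Disc f$. Let $\Sigma(X)$ be the set of irreducible $f\in U(\Z)$ that lie in every $\Sigma_v$ and have $\hgt(f)<X$. When taking averages with $\Sigma_\infty=D_2$, we assume $k=2$.

Let $a_0,d_0$ be the squarefree parts of $a,d$. Define indicator functions $r,l,u$ by
\begin{gather*}
r(f)=1\iff a_0\mid c^2-4bd,\qquad l(f)=1\iff d_0\mid b^2-4ac,\\
u(f)=1\iff K_f(\sqrt\epsilon)/K_f\text{ is unramified at every place}.
\end{gather*}
The first two conditions are the sufficient-ramification conditions of \cite{SSS}.

\begin{thm}[{\cite[Theorems 3 and 4]{SSS}}]\label{t2}
Let $\Sigma$ be acceptable. Put $m=4$ if its fields are totally real and $m=2$ if they are complex. Then
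\[
\limsup_{X\to\infty}\Avg_{f\in\Sigma(X)}\#\Cl(K_f)[2]\ \le\ \lim_{X\to\infty}\Avg_{f\in\Sigma(X)}\Bigl(1+u(f)+\frac{(1+r(f))(1+l(f))}{m}\Bigr).
\]
For $\Sigma_\infty=D_0\cup D_1$ and $\Sigma_\infty=D_2$, the right-hand side equals, respectively,
\[
\frac54+\frac{\rho_\Sigma+\lambda_\Sigma+\chi_{a,d}\,\rho_\Sigma\lambda_\Sigma}{4}+\mathfrak d_\infty\mathfrak d_\Sigma
\qquad\text{and}\qquad
\frac32+\frac{\rho_\Sigma+\lambda_\Sigma+\chi_{a,d}\,\rho_\Sigma\lambda_\Sigma}{2}+\mathfrak d_\Sigma .
\]
\end{thm}

Here $\rho_\Sigma$, $\lambda_\Sigma$ and $\mathfrak d_\Sigma$ are the densities in $\Sigma$ of the conditions $r=1$, $l=1$ and ``$K_f(\sqrt\epsilon)/K_f$ is unramified at all finite places''. The constant $\chi_{a,d}$ is $1$ if $\gcd(a_0,d_0)=1$ and $0$ otherwise. Finally, $\mathfrak d_\infty$ is $1/4$ for $k=1$ and $1/(24|a|+2)$ for $k=2$. Remark~\ref{dictionary} matches $\mathfrak d_\Sigma$ with its definition in \cite{SSS}.

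Each ``stable family'' of \cite{SSS} is a finite disjoint union of acceptable families on which $m$, $r+l$ and $u$ are constant. The next result therefore contains the upper bounds of \cite[Theorem 5]{SSS}.

\begin{thm}\label{t3}
If $u(f)=1$, then $r(f)=l(f)=1$. On a finite disjoint union of acceptable families on which $m$, $r+l$ and $u$ are constant, the average of $\#\Cl(K_f)[2]$ is at most the following value:
\[
\begin{array}{c|cccc}
(r+l,\,u)&(0,0)&(1,0)&(2,0)&(2,1)\\\hline
\text{totally real}&5/4&3/2&2&3\\
\text{complex}&3/2&2&3&4
\end{array}
\]
\end{thm}

\subsection{Results on $2$-Selmer groups}

The next theorem contains the results of \cite[\S1.4]{SSS}, where $f$ is also required to lie in one residue class modulo $8$.

\begin{thm}\label{t4}
Let $a=1$ and $d\equiv1\pmod 8$, and let $\Sigma$ be acceptable with $\Sigma_\infty=D_0\cup D_1$ or $D_2$. The average size of the $2$-Selmer group of $E_f\colon y^2=f(x)$ over $\Sigma$ is at most $3+3\Pi\lambda_\Sigma$. Here $\Pi=\mathfrak d_\infty$ if $d<0$ and $\Sigma_\infty=D_0\cup D_1$, and $\Pi=1$ otherwise.
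\end{thm}

\subsection{Discussion of the proof}

The proof in \cite{SSS} counts $\SL_3(\Z)$-orbits of pairs of integral ternary quadratic forms with fixed determinants. Its cusp estimate is a four-case analysis of quadratic congruences that loses a factor $X^\varepsilon$. The main body must therefore reach a power of $X$ into the cusp, and it is counted using the effective equidistribution theorem of Benoist and Oh \cite{BO}, with polynomial control of the skew. Tang \cite{Ta} has recently studied such counts of symmetric matrices further.

We instead fix the two forms $P,Q$ up to rational equivalence and count the matrices $g\in\SL_3(\Q)$ that put them in relative position, modulo $\SO(P)\times\SO(Q)$. This has three advantages.
\begin{enumerate}
\item A matrix in $\SL_3(\Z)$ is a flag together with a unipotent matrix, and both are easy to count. The resulting cusp bound (Proposition~\ref{skew}) loses nothing in $X$ and is integrable over the cusps. By dominated convergence, the main term then needs only mixing, with no rate.
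\item Only rational orbits and Kummer theory are involved, and both heights are handled together. Quartic rings, genera of integral forms and local mass tables are not needed. The local factors come from one Hilbert symbol computation.
\item The ``$\Delta$-distinguished'' orbit of \cite{SSS} is just the square class of $\epsilon$. In Theorem~\ref{t1}, its contribution is the probability that adjoining the square root of the unit $\pm\theta$ gives an unramified extension.
\end{enumerate}

Several ingredients are borrowed. The action of two orthogonal groups on square matrices was used for Selmer groups by Bhargava--Ho \cite{BH} and Ananth Shankar \cite{Sh}. The description of orbits by trace forms is standard; see \cite{BG}. Our unfolding is Bhargava's averaging method \cite{Bh} in adelic form (compare \cite{Po}), as on the geometric side of a relative trace formula. Counting by mixing goes back to Margulis and Eskin--McMullen \cite{EM}, and Parkkonen--Paulin \cite{PP} count double cosets this way in rank one. Our count of primitive vectors in a plane follows Heath-Brown \cite{HB}. Proposition~\ref{hasse} is a version of a local computation in \cite{BHS}. The sieve in \S\ref{s5}, which counts the fields themselves, follows the strategy of \cite[\S5]{SSS}; we prove it in full.

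Implied constants may depend on $a$, $d$, $\Sigma$ and any fixed forms and test functions.

\section{Orbit parametrisations}\label{s2}

In this section we attach double cosets to square classes in $K_f$, identify two exceptional classes, and set up local conditions.

\subsection{Square classes and double cosets}

Let $F$ be a field of characteristic zero, let $f\in U(F)$ be separable, and write $K=K_f$. Define
\[
\cC_f(F)=\{\delta\in K^\times/K^{\times2}:N\delta\in F^{\times2}\},\qquad M_f(F)=\{\mu\in K:\mu^2=1,\ N\mu=1\}.
\]
Since $N\theta=-d/a$, we have $\epsilon\in\cC_f(F)$. Let $\ell(x)=a\Tr(x/f'(\theta))$. By Euler's formula, this is the coefficient of $\theta^2$ in $x$. To $\delta\in\cC_f(F)$ attach the ternary quadratic forms
\[
A_\delta(x)=\ell(\delta x^2),\qquad B_\delta(x)=\ell(\theta\delta x^2).
\]
In the basis $1,\theta,\theta^2$, their determinants are $-N\delta$ and $(d/a)N\delta$. Both $A_1$ and $B_1$ vanish at $x=1$.

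Fix symmetric matrices $P,Q$ over $F$ with $\det P=-1$ and $\det Q=d/a$. We say that $\delta$ has \emph{type} $(P,Q)$ if $A_\delta\cong P$ and $B_\delta\cong Q$. The group $H=\SO(P)\times\SO(Q)$ acts on $G=\SL_3$ by $(h_1,h_2)\cdot g=h_2gh_1^{-1}$. Put
\[
g^*=P^{-1}g^TQ,\qquad f_g(x)=a\det(x-g^*g)\in U(F).
\]
The polynomial $f_g$ is $H$-invariant. Its middle coefficients are $b=-a\Tr(g^*g)$ and $c=-d\Tr((g^*g)^{-1})$.

\begin{lemma}\label{orbits}
The $H(F)$-orbits on $\{g\in G(F):f_g=f\}$ correspond bijectively to the classes $\delta\in\cC_f(F)$ of type $(P,Q)$, in such a way that $(P,g^TQg)\cong(A_\delta,B_\delta)$. The stabilisers are isomorphic to $M_f(F)$.
\end{lemma}

\begin{proof}
Letting $\theta$ act by $g^*g$ makes $F^3$ a free $K$-module of rank one, on which $K$ acts by $P$-self-adjoint maps. After a choice of generator, $P$ is therefore $\ell(\delta x^2)$ for some $\delta\in K^\times$, and $g^TQg$ is $\ell(\theta\delta x^2)$. The square class of $\delta$ depends only on the orbit, and $N\delta$ is a square by comparing determinants.

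Conversely, take isometries $j_1\colon(K,A_\delta)\to(F^3,P)$ and $j_2\colon(K,B_\delta)\to(F^3,Q)$. Then $j_2j_1^{-1}$ has determinant $\pm1$, so one of $\pm j_2j_1^{-1}$ lies in $G(F)$ and gives $\delta$. Every $g$ giving $\delta$ arises in this way. Two such elements thus differ by a pair $(h_1,h_2)$ of orthogonal matrices with equal determinants, and either this pair or its negative lies in $H(F)$.

An element of the stabiliser is determined by $h_1$, which can be any element of $\SO(P)(F)$ commuting with $g^*g$. These are the elements of $M_f(F)$.
\end{proof}

\subsection{The two exceptional classes}

\begin{lemma}\label{except}
Suppose that $K$ is a field. If $A_\delta$ and $B_\delta$ have a common isotropic vector, then $\delta=1$. If they are degenerate on a common plane, then $\delta=\epsilon$.
\end{lemma}

\begin{proof}
We have $\ell(y)=\ell(\theta y)=0$ only for $y\in F$. Also, an element of $F^\times$ with square norm is a square. A common isotropic vector $x$ gives $\delta x^2\in F^\times$, so $\delta=1$.

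The plane $\{x:\ell(zx)=0\}$ is the orthogonal complement of $z/\delta$ for $A_\delta$, and of $z/\theta\delta$ for $B_\delta$. If both forms are degenerate on it, these vectors are isotropic, so $\ell(z^2/\delta)=\ell(z^2/\theta\delta)=0$. Hence $z^2/\theta\delta\in F^\times$, and $\delta\epsilon=1$.
\end{proof}

\subsection{Local conditions}

Let $F=\Q_v$. A \emph{chart} is an open set $D\subset U(F)$ of separable polynomials, together with an \'etale cubic algebra $E$ and a continuous choice of a root $\theta_f$ of $f$ generating $E$. We require the square classes of $\theta_f$ and $f'(\theta_f)$ to be constant on $D$. The objects $\cC_f$, $M_f$, $\epsilon$ and the isometry classes of $A_\delta,B_\delta$ are then constant on $D$.

The sets $D_0,D_1,D_2$ are charts: order the real roots, and take a non-real root in the upper half-plane. For $v=p$, every separable $f$ lies in a compact chart, by the inverse function theorem applied to the characteristic polynomial map on $K_f$.

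Call $\delta\in\cC_f(\Q_v)$ \emph{unramified} if adjoining $\sqrt\delta$ to each field factor of $K$ gives an unramified extension. For $v=\infty$ this means $\delta=1$. For $v=p$, let $\cO$ be the maximal order of $K$. An unramified class is represented by a unit congruent to $1$ modulo $4\cO$. For odd $p$, every unit of square norm is unramified.

\begin{lemma}\label{unram}
Let $\mathcal I$ be the group of fractional ideals of $\cO$ modulo squares and $p\cO$. Let $(\ ,\ )$ be the product of the Hilbert symbols of the factors of $K$. Sending $\delta$ to $\chi_\delta\colon\tau\cO\mapsto(\tau,\delta)$ identifies the unramified subgroup of $\cC_f(\Q_p)$ with the dual of $\mathcal I$. Its order is $\#M_f(\Q_p)$.
\end{lemma}

\begin{proof}
By local class field theory, the unramified square classes of $K$ correspond to the quadratic characters of its ideal group. For $x\in\Q_p^\times$ we have $(x,\delta)=(x,N\delta)_{\Q_p}$, so $N\delta$ is a square exactly when $\chi_\delta(p\cO)=1$. The ideal $p\cO$ has norm $p^3$ and is not a square. If $K$ has $n$ factors, both $\mathcal I$ and $M_f(\Q_p)$ therefore have order $2^{n-1}$.
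\end{proof}

A \emph{system of local conditions} is a choice of subgroups $L_v(f)\subset\cC_f(\Q_v)$, for $f$ maximal if $v$ is finite and separable if $v=\infty$, with the following properties:
\begin{itemize}
\item $L_p(f)$ is the unramified subgroup for every odd $p$;
\item $L_2(f)$ is constant on all sufficiently small charts, and $L_\infty(f)$ is constant on each $D_i$.
\end{itemize}
We write $\Sel(f)$ for the group of $\delta\in\cC_f(\Q)$ that lie in every $L_v(f)$.

\section{Counting rational points on $\SL_3$}\label{s3}

We prove two upper bounds for points of $G(\Q)$. The first has the sharp constant but is not uniform in the translate. The second has an unspecified constant but is uniform.

\subsection{Notation and setup}

Adelic groups carry their Tamagawa measures. We use the following standard facts.
\begin{itemize}
\item The Tamagawa numbers of $\SL_3$ and of a ternary special orthogonal group are $1$ and $2$ \cite{We}.
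\item Strong approximation: $G(\Q)G(\R)$ is dense in $G(\A)$ \cite{PR}. Hence the only $G(\R)$-invariant vectors in $L^2(G(\Q)\backslash G(\A))$ are the constants.
\item The Howe--Moore theorem: the matrix coefficients of a unitary representation of $G(\R)$ with no nonzero invariant vector tend to zero at infinity \cite{HM}.
\end{itemize}

Using the Euclidean operator norm, put
\[
\cB(T,T')=\{g\in G(\R):\|g\|\le T,\ \|g^{-1}\|\le T'\},\qquad \cB_X(C)=\cB(CX^{1/2},CX^{k/2}).
\]
Every element of $\cB_X(C)$ has a singular value decomposition
\begin{equation}\label{cartan}
g_X(z)=\kappa_1\diag\bigl(xX^{1/2},\ (y/x)X^{(k-1)/2},\ y^{-1}X^{-k/2}\bigr)\kappa_2,
\end{equation}
where $z=(x,y,\kappa_1,\kappa_2)\in(0,C]^2\times\SO_3(\R)^2$. In terms of the singular values $y_1\ge y_2\ge y_3$, Haar measure has density proportional to $\prod_{i<j}(y_i/y_j-y_j/y_i)\le(y_1/y_3)^2$ with respect to $d^\times y_1\,d^\times y_3\,d\kappa_1\,d\kappa_2$. For $\phi\ge0$ supported in $\cB_X(C)$, it follows that
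\begin{equation}\label{haar}
\int_{G(\R)}\phi\ \ll\ X^{k+1}\int_{(0,C]^2\times\SO_3(\R)^2}\phi(g_X(z))\,xy\,dz .
\end{equation}

For an open neighbourhood $W$ of $1$ in $G(\R)$, write $\phi^W(g)=\sup_{w,w'\in W}\phi(wgw')$. A family of functions $\phi_X\ge0$ is \emph{well-rounded} if it is uniformly bounded, $\phi_X$ is supported in $\cB_X(C)$ for some fixed $C$, and
\[
\lim_{W\to\{1\}}\ \limsup_{X\to\infty}\ X^{-k-1}\int_{G(\R)}(\phi_X^W-\phi_X)=0 .
\]

\subsection{Counting in a fixed translate}

\begin{proposition}\label{mix}
Let $\Phi_X=\phi_X\otimes\phi_\fin$, where $\phi_X$ is well-rounded and $\phi_\fin\ge0$ is locally constant and compactly supported on $G(\A_\fin)$. For fixed $h_1,h_2\in G(\A)$,
\[
\sum_{\gamma\in G(\Q)}\Phi_X(h_2^{-1}\gamma h_1)\le\int_{G(\A)}\Phi_X+o(X^{k+1}).
\]
\end{proposition}

\begin{proof}
Let $W$ be small and symmetric, and let $W'\subset G(\A_\fin)$ be a compact open subgroup under which $\phi_\fin$ is bi-invariant. Put $\Phi_X^W=\phi_X^W\otimes\phi_\fin$. For $x_i\in h_iWW'$ we have $\Phi_X(h_2^{-1}\gamma h_1)\le\Phi_X^W(x_2^{-1}\gamma x_1)$.

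Let $\psi_i$ be the sum of the left $G(\Q)$-translates of the indicator function of $h_iWW'$, scaled to have integral $1$ on $G(\Q)\backslash G(\A)$. Averaging over $x_1,x_2$ and substituting $g=x_2^{-1}\gamma x_1$ gives
\[
\sum_\gamma\Phi_X(h_2^{-1}\gamma h_1)\le\int_{G(\A)}\Phi_X^W(g)\int_{G(\Q)\backslash G(\A)}\psi_2(x)\psi_1(xg)\,dx\,dg .
\]
The inner integral is bounded, and by the facts above it tends to $1$ as $g_\infty\to\infty$. This is uniform for $g_\fin$ in the support of $\phi_\fin$, which is a finite union of cosets of $W'$. Now $\Phi_X^W$ is uniformly bounded and has integral $O(X^{k+1})$ by \eqref{haar}. The right-hand side is therefore $\int\Phi_X^W+o(X^{k+1})$. Let $W$ shrink.
\end{proof}

\subsection{Counting in skewed regions}

Put $\alpha(s)=\diag(s,1,s^{-1})$. Call a matrix \emph{special} if it preserves the line $\langle e_1\rangle$ or the plane $\langle e_1,e_2\rangle$.

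\begin{proposition}\label{skew}
Let $N$ be a positive integer and let $s,t\ge1$. Consider the $\gamma\in G(\Q)$ with $N\gamma$ integral and $\alpha(t)^{-1}\gamma\alpha(s)\in\cB(T,T')$, omitting the special ones if $\min(s,t)>1$. Their number is $O_N(\min(s,t)\,T^2T'^2)$.
\end{proposition}

\begin{proof}
By Hermite normal form, the matrices lie in finitely many cosets $\SL_3(\Z)\gamma_0$ with $\gamma_0$ upper triangular. The conjugates $\alpha(s)^{-1}\gamma_0^{\pm1}\alpha(s)$ are bounded, and multiplying by $\gamma_0$ does not affect being special. So we may take $N=1$. Replacing $\gamma$ by $\gamma^{-1}$ exchanges $(s,T)$ with $(t,T')$, so we may also assume $t\le s$.

Measure columns by $|\xi|=\|\alpha(t)^{-1}\xi\|$ and rows by $|\eta|=\|\eta\,\alpha(t)\|$. These norms make the integral columns and rows into dual lattices of covolume one. The columns $\xi_j$ of $\gamma$ and the rows $\eta_i$ of $\gamma^{-1}$ satisfy
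\[
|\xi_j|\le Ts^{j-2},\qquad|\eta_i|\le T's^{2-i}.
\]
Call $(\xi,\eta)=(\xi_1,\eta_3)$ the \emph{flag} of $\gamma$. Both vectors are primitive, and $\eta\xi=0$. Moreover $|\xi|,|\eta|\ge1$. This is clear if $t=1$. If $t>1$, it holds because $\gamma$ is not special, so that $\xi\notin\langle e_1\rangle$ and $\eta\notin\langle e_3^T\rangle$.

\emph{Counting flags.} Let $R,R'\ge1$ be powers of $2$, and consider flags with $R/2<|\xi|\le R$ and $R'/2<|\eta|\le R'$. Suppose $R\le R'$; the other case is symmetric. There are $O(tR^3)$ choices of $\xi$. Given $\xi$, the vector $\eta$ is primitive in the plane lattice $\xi^\perp$, which has covolume $|\xi|$. Its primitive vectors of length at most $R'$ either lie on one line, or span the plane and number $O(R'^2/|\xi|)$. So there are $O(1+R'^2/R)=O(R'^2/R)$ choices of $\eta$, and $O(tR^2R'^2)$ flags in all.

\emph{Counting matrices with a given flag.} Two such matrices differ on the right by an integral upper unipotent matrix, say with entries $x,y,z$ in positions $12,23,13$. This makes the substitutions
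\[
\xi_2\mapsto\xi_2+x\xi,\quad\ \xi_3\mapsto\xi_3+y\xi_2+z\xi,\quad\ \eta_2\mapsto\eta_2-y\eta,\quad\ \eta_1\mapsto\eta_1-x\eta_2+(xy-z)\eta .
\]
There are thus $O(T/R)$ choices of $x$ and $O(T'/R')$ choices of $y$. Given these, the number of choices of $z$ is $O(s\min(T/R,T'/R'))$, which is $O(s(TT'/RR')^{1/2})$.

Summing over $R\le2T/s$ and $R'\le2T'/s$, the total is
\[
\ll\sum_{R,R'}tR^2R'^2\cdot s\Bigl(\frac{TT'}{RR'}\Bigr)^{3/2}=st\,(TT')^{3/2}\sum_{R,R'}(RR')^{1/2}\ll t\,T^2T'^2.\qedhere
\]
\end{proof}

\section{Counting double cosets}\label{s4}

For a ternary form $A$ over $\Q_v$, put $e_v(A)=1$ if $A$ is isotropic and $e_v(A)=-1$ otherwise. This sign and the determinant classify $A$. Over $\Q$, the determinant and the signs $e_v(A)$ classify $A$, and $\prod_ve_v(A)=1$.

Fix an acceptable family and a system of local conditions. For $i,j\in\{0,1\}$, define
\[
\Mass_v^{ij}(f)=\frac1{\#M_f(\Q_v)}\sum_{\delta\in L_v(f)}e_v(A_\delta)^i\,e_v(B_\delta)^j .
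\]
Write $df=db\,dc$ and $\Sigma_{\infty,X}=\{f\in\Sigma_\infty:\hgt(f)<X\}$. The main result of this section is the following.

\begin{theorem}\label{count}
We have
\[
\sum_{f\in\Sigma(X)}\#\bigl(\Sel(f)\smallsetminus\{1,\epsilon\}\bigr)\le\sum_{i,j\in\{0,1\}}\int_{\Sigma_{\infty,X}}\Mass_\infty^{ij}(f)\,df\ \prod_p\int_{\Sigma_p}\Mass_p^{ij}(f)\,df+o(X^{k+1}).
\]
\end{theorem}

We count one type $(P,Q)$ at a time. After a change of variables (\S\ref{s41}), we build test functions whose orbital integrals detect the local conditions (\S\ref{s42}) and check that they are well-rounded (\S\ref{s43}). We then apply the results of \S\ref{s3} in \S\ref{s44}. Until the last step, $P$ and $Q$ are fixed rational forms.

\subsection{A change of variables}\label{s41}

Local measures come from invariant volume forms over $\Q$ on $G$ and $H$. If $g\in G(\Q_v)$ corresponds to $(f,\delta)$, write $O_{f,\delta}(\phi)=\int_{H(\Q_v)}\phi(h\cdot g)\,dh$.

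\begin{lemma}\label{jac}
The volume form on $G$ can be chosen so that, for every $v$ and every measurable $\phi\ge0$,
\[
\int_{G(\Q_v)}\phi=\int_{U(\Q_v)}\ \sum_{\delta\text{ of type }(P,Q)}\frac{O_{f,\delta}(\phi)}{\#M_f(\Q_v)}\,df .
\]
\end{lemma}

\begin{proof}
Over $\mathbb C$, choose orthonormal bases for $P$ and $Q$. Every $g$ with $f_g$ separable becomes $h_2\tau h_1^{-1}$, where $\tau=\diag(\tau_1,\tau_2,\tau_3)$ has fixed determinant and the $\tau_i^2$ are the roots of $f_g$. At $h_1=h_2=1$ we have $g^{-1}dg=\tau^{-1}(dh_2)\tau-dh_1+\tau^{-1}d\tau$. The entries $ij$ and $ji$ contribute a factor $\pm(\tau_i/\tau_j-\tau_j/\tau_i)$ to the Jacobian. So $dg$ is a constant multiple of
\[
\prod_{i<j}(\tau_i^2-\tau_j^2)\ dh\,d^\times\tau_1\,d^\times\tau_2 .
\]
By the Vandermonde formula, $db\,dc$ is a constant multiple of $\prod_{i<j}(\tau_i^2-\tau_j^2)\,d^\times\tau_1\,d^\times\tau_2$. Hence $dg=J\,dh\,df$ for a nonzero constant $J$. This constant is rational because the action and the forms are, and we rescale so that $J=1$. Now integrate along the fibres of $g\mapsto f_g$, using Lemma~\ref{orbits}.
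\end{proof}

\subsection{Local test functions}\label{s42}

\begin{lemma}\label{test}
Let $D$ be a chart over $F=\Q_v$, and let $\delta$ be a class of type $(P,Q)$ on $D$. There is a bounded function $\phi_{D,\delta}\ge0$ on $G(F)$, vanishing unless $f_g\in D$, with the following properties.
\begin{itemize}
\item[\rm(a)] For $f\in D$, the integral $O_{f,\delta'}(\phi_{D,\delta})$ is $1$ if $\delta'=\delta$ and $0$ otherwise.
\item[\rm(b)] If $\phi_{D,\delta}(g)\ne0$, then $\|g^{\pm1}\|\ll\max_i|\theta_i|^{\pm1/2}$, where the $\theta_i$ are the roots of $f_g$.
\item[\rm(c)] If $v=\infty$ and $f_g\in D$, then $\phi_{D,\delta}(g)$ is given by a fixed continuous function of the ordered spectral projectors of $g^*g$ and $gg^*$. If $v=p$ and $D$ is compact, then $\phi_{D,\delta}$ is locally constant and compactly supported.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal E_P$ be the space of algebra embeddings $\iota\colon E\to\mathrm{Mat}_3(F)$ with $P$-self-adjoint image. It is closed in the space of linear maps, since the ranks of idempotents are locally constant. As in Lemma~\ref{orbits}, each $\iota$ writes $P$ as $\Tr(\sigma x^2)$, and the square class of $\sigma\in E^\times$ determines $\iota$ up to conjugation by $\SO(P)(F)$. This class is locally constant in $\iota$, and the stabilisers are finite. Each orbit is therefore open and closed in $\mathcal E_P$, and is homeomorphic to the quotient of $\SO(P)(F)$ by a finite group.

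Choose a continuous function $\beta\ge0$ on $\mathcal E_P$, locally constant if $v$ is finite, with compact support in the orbit of class $\sigma=a\delta/f'(\theta_f)$. Scale it so that $\int_{\SO(P)(F)}\beta(h\iota h^{-1})\,dh=1$ for $\iota$ in that orbit. Choose $\beta'$ on $\mathcal E_Q$ in the same way for the class $\theta_f\sigma$. For $f=f_g\in D$, let $\iota_g\in\mathcal E_P$ and $\iota_g'\in\mathcal E_Q$ send $\theta_f$ to $g^*g$ and $gg^*$, respectively. Set
\[
\phi_{D,\delta}(g)=\beta(\iota_g)\,\beta'(\iota_g').
\]
The two factors of $H$ conjugate $\iota_g$ and $\iota'_g$ separately, which gives (a).

Over $\overline F$, the spectral projectors of $g^*g$ are the images under $\iota_g$ of the primitive idempotents. They have the form $x_ix_i^TP$, where the $x_i$ are $P$-orthonormal eigenvectors. The $x_i$ are thus bounded when $\beta(\iota_g)\neq0$. The same holds for the $Q$-orthonormal eigenvectors $x_i'$ of $gg^*$. Since $gx_i=\pm\theta_i^{1/2}x_i'$, we obtain (b). Part (c) follows from the construction and (b).
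\end{proof}

\subsection{Well-roundedness}\label{s43}

Let $\phi_X(g)$ be the sum of $\phi_{D,\delta}(g)$ over the charts $D=D_i\subset\Sigma_\infty$ and the classes $\delta\in L_\infty$ of type $(P,Q)$, if $\hgt(f_g)<X$. Put $\phi_X(g)=0$ otherwise.

As $X\to\infty$, the discriminant of the polynomial with $(b,c)=(X\bar b,X^k\bar c)$ is $X^{2k+2}(\Delta_k(\bar b,\bar c)+o(1))$, where
\begin{equation}\label{disc}
\Delta_1=\bar b^2\bar c^2,\qquad\Delta_2=\bar c^2(\bar b^2-4a\bar c).
\end{equation}

\begin{lemma}\label{round}
The family $\phi_X$ is well-rounded.
\end{lemma}

\begin{proof}
If $\hgt(f)<X$, the roots satisfy $|\theta_i|\ll X$ and $|\theta_i|^{-1}\ll X^k$. So $\phi_X$ is supported in some $\cB_X(C)$, by Lemma~\ref{test}(b).

Fix $z$ as in \eqref{cartan}, put $g=wg_X(z)w'$, and let $X\to\infty$ and $w,w'\to1$ simultaneously. We claim that, for almost every $z$, the value $\phi_X(g)$ tends to a limit depending only on $z$. Granting this, $\limsup_X(\phi_X^W-\phi_X)(g_X(z))$ tends to $0$ almost everywhere as $W$ shrinks. The lemma then follows from \eqref{haar} and bounded convergence.

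By \eqref{cartan}, the matrices $X^{-1/2}g$ and $X^{-k/2}g^{-1}$ converge to real-analytic functions of $z$. Let $S$ be $g^*g$ or $gg^*$. Then $S/X$ and $S^{-1}/X^k$ converge, and so $(b/X,c/X^k)$ converges to a real-analytic function $(\bar b,\bar c)$ of $z$. If $\kappa_1,\kappa_2$ are rotations diagonalising $Q,P$, then
\[
\bar b=c_1x^2+(k-1)c_2\,y^2/x^2,\qquad\bar c=c_3y^2
\]
with nonzero constants $c_i$. The image of $(\bar b,\bar c)$ thus has nonempty interior. By analyticity, almost every $z$ satisfies $\Delta_k(\bar b,\bar c)\ne0$ and $|\bar b|,|\bar c|\ne1$.

Fix such a $z$. Rescaling $f_g$ and its reverse, we find that the roots are asymptotic to
\[
-\frac{\bar bX}{a},\ \ -\frac{\bar c}{\bar b},\ \ -\frac d{\bar cX}\quad(k=1),\qquad\qquad r_1X,\ \ r_2X,\ \ -\frac d{\bar cX^2}\quad(k=2),
\]
where $r_1,r_2$ are the distinct nonzero roots of $ax^2+\bar bx+\bar c$. So the chart containing $f_g$, the ordering of its roots, and the truth of $\hgt(f_g)<X$ are eventually determined by $z$. By Lagrange interpolation and Cayley--Hamilton, the spectral projector of $S$ for $\theta_i$ is
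\[
\frac{\theta_iS-\theta_i(\theta_j+\theta_n)-(d/a)S^{-1}}{(\theta_i-\theta_j)(\theta_i-\theta_n)},\qquad\{i,j,n\}=\{1,2,3\}.
\]
The denominator has exact order $X^2$, except for the last two roots when $k=1$, where it has exact order $X$. In each case, the three terms of the numerator converge after division by that power of $X$. The projectors therefore converge, and Lemma~\ref{test}(c) proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{count}}\label{s44}

Let $p\nmid2ad$, let $f$ be maximal at $p$, and let $\delta\in L_p(f)$. Representing $\delta$ by a unit makes $A_\delta$ and $B_\delta$ unimodular on $\Z_p[\theta]$, hence isotropic. So only finitely many types $(P,Q)$ occur in the groups $\Sel(f)$, and all are isotropic at these primes. Fix one. If $P$ or $Q$ is isotropic over $\Q$, take it to be antidiagonal.

Let $N(X)$ be the number of pairs $(f,\delta)$ with $f\in\Sigma(X)$ and $\delta\in\Sel(f)\smallsetminus\{1,\epsilon\}$ of type $(P,Q)$. Put
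\[
n_v(f)=\frac{\#\{\delta\in L_v(f)\text{ of type }(P,Q)\}}{\#M_f(\Q_v)}.
\]
We first prove that
\begin{equation}\label{onetype}
N(X)\le4\int_{\Sigma_{\infty,X}}n_\infty(f)\,df\ \prod_p\int_{\Sigma_p}n_p(f)\,df+o(X^{k+1}).
\end{equation}

\smallskip\noindent\textbf{The test function.} Let $Y$ be large. For $p\le Y$, choose a compact open set $\Sigma_p'\supset\Sigma_p$ of maximal polynomials, and partition it into compact charts on which $L_p$ is constant. Let $\phi_p$ be the sum of the $\phi_{D,\delta}$ over these charts and the $\delta\in L_p$ of type $(P,Q)$.

For $p>Y$, let $\phi_p$ be the indicator function of $G(\Z_p)$ divided by $\Vol H(\Z_p)$. Then
\[
\int\phi_p=\frac{(1-p^{-2})(1-p^{-3})}{(1-p^{-2})^2}=1+O(p^{-2}).
\]
Unimodular ternary forms over $\Z_p$ are classified by their determinants. So for $\delta\in L_p(f)$, the isometries $j_1,j_2$ in Lemma~\ref{orbits} may be chosen integral. The orbit of $\delta$ thus meets $G(\Z_p)$, and $O_{f,\delta}(\phi_p)\ge1$.

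Put $\Phi_X=\phi_X\otimes\bigotimes_p\phi_p$. Every pair counted by $N(X)$ has adelic orbital integral at least $1$, and Lemma~\ref{jac} gives
\begin{equation}\label{total}
\int_{G(\A)}\Phi_X=\bigl(1+O(Y^{-1})\bigr)\int_{\Sigma_{\infty,X}}n_\infty(f)\,df\ \prod_{p\le Y}\int_{\Sigma_p'}n_p(f)\,df .
\end{equation}

\smallskip\noindent\textbf{Unfolding.} Let $G^\circ\subset G(\Q)$ be the set of $\gamma$ for which $f_\gamma$ is irreducible and the associated class is neither $1$ nor $\epsilon$. By Lemma~\ref{orbits}, $H(\Q)$ acts freely on $G^\circ$. Hence
\[
N(X)\le\int_{H(\Q)\backslash H(\A)}\mathcal K_X(h)\,dh,\qquad\mathcal K_X(h_1,h_2)=\sum_{\gamma\in G^\circ}\Phi_X(h_2^{-1}\gamma h_1).
\]

\smallskip\noindent\textbf{The cusps.} We recall reduction theory \cite{PR} for $\SO(P)$; the same applies to $\SO(Q)$. If $P$ is antidiagonal, then $\SO(P)\cong\mathrm{PGL}_2$. There is a compact set $\Omega\subset\SO(P)(\A)$ such that the images of the sets $\alpha(s)\Omega$, for $s=1,2,4,\dots$, cover $\SO(P)(\Q)\backslash\SO(P)(\A)$ and have measure $O(1/s)$. Here $\alpha(s)$ is placed at the real place. If $P$ is anisotropic, the quotient is compact and $s=1$ suffices.

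Take $h_1\in\alpha(s)\Omega$ and $h_2\in\alpha(t)\Omega'$, where $\Omega'$ is the compact set for $Q$. Any $\gamma$ contributing to $\mathcal K_X(h)$ has bounded denominator and satisfies $\alpha(t)^{-1}\gamma\alpha(s)\in\cB_X(C')$, for a fixed $C'$. If $s,t>1$, then $P$ and $Q$ are both antidiagonal. Both then vanish at $e_1$ and are degenerate on $\langle e_1,e_2\rangle$, so Lemma~\ref{except} shows that no element of $G^\circ$ is special. In every case, Proposition~\ref{skew} gives
\[
X^{-k-1}\mathcal K_X(h)\ll\min(s,t).
\]
This bound is integrable, because $\sum\min(s,t)/st$ converges when $s$ and $t$ run over the powers of $2$.

\smallskip\noindent\textbf{The limit.} By Lemma~\ref{round} and Proposition~\ref{mix}, the positive part of $X^{-k-1}(\mathcal K_X(h)-\int\Phi_X)$ tends to $0$ for each $h$. Since $H(\Q)\backslash H(\A)$ has volume $4$, dominated convergence gives
\[
N(X)\le4\int_{G(\A)}\Phi_X+o(X^{k+1}).
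\]
Now insert \eqref{total}, shrink each $\Sigma_p'$ to the closure of $\Sigma_p$, and let $Y\to\infty$. This proves \eqref{onetype}.

\smallskip\noindent\textbf{Summing over types.} For $p\nmid2ad$, Lemma~\ref{unram} shows that $n_p(f)=\Mass_p^{ij}(f)=1$. A type is determined by its signs $\varepsilon_v=e_v(P)$ and $\varepsilon_v'=e_v(Q)$ at the remaining places, and $n_v$ depends only on $(\varepsilon_v,\varepsilon'_v)$. These signs satisfy $\prod\varepsilon_v=\prod\varepsilon_v'=1$. Four times the indicator function of this condition is
\[
\sum_{i,j\in\{0,1\}}\prod_v\varepsilon_v^{\,i}\,\varepsilon_v'^{\,j}.
\]
Replace the factor $4$ in \eqref{onetype} by this expression and sum over all choices of signs. For each $(i,j)$ the sum factors over the places, and the integrand at $v$ becomes $\Mass_v^{ij}$. \qed

\section{A square-free sieve}\label{s5}

We now count the polynomials in an acceptable family.

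\begin{theorem}\label{sieve}
We have $\#\Sigma(X)=\Vol(\Sigma_{\infty,X})\prod_p\Vol(\Sigma_p)+o(X^{k+1})$, and the product is positive.
\end{theorem}

\begin{proof}
A reducible $f$ has one of finitely many rational roots, so there are $O(X)$ of them. With finitely many local conditions, the formula is an elementary lattice point count in the plane. It therefore suffices to show, for $Y>6|ad|$, that the number of irreducible $f$ with $\hgt(f)<X$ and $p^2\mid\Disc f$ for some $p>Y$ is $O(X^{k+1}/Y)+o(X^{k+1})$.

As a polynomial in $c$, $\Disc f$ is a cubic with leading coefficient $-4a$ and discriminant $16d\,q(b)^3$, where $q(b)=b^3-27a^2d$. We discard the $O(X^k)$ polynomials with $q(b)=0$, and put $Z=X^k(\log X)^{1/2}$.

\smallskip\noindent\textbf{Case I: $p\mid q(b)$.} Both $b$ and, given $b$, also $c$ lie in at most three classes modulo $p$. The primes $p\le X$ contribute $O(\sum_{p>Y}X^{k+1}/p^2)$. For each $b$ there are $O(1)$ primes $p>X$ dividing $q(b)$, and these contribute $O(X^k)$ in total.

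\smallskip\noindent\textbf{Case II: $p\nmid q(b)$ and $p\le Z$.} By Hensel's lemma, $c$ lies in at most three classes modulo $p^2$. The contribution is
\[
\ll\sum_{Y<p\le Z}X\Bigl(\frac{X^k}{p^2}+1\Bigr)\ll\frac{X^{k+1}}Y+\frac{XZ}{\log Z},
\]
and the last term is $o(X^{k+1})$. The congruence counts in these two cases also give $\Vol(\Sigma_p)=1-O(p^{-2})$, so the product is positive.

\smallskip\noindent\textbf{Case III: $p\nmid q(b)$ and $p>Z$.} A triple root modulo $p$ would force $p\mid q(b)$. So $p$ is not totally ramified in $K=K_f$, and $p^2\nmid\Disc K$. As $\Disc f/\Disc K$ is the square of an integer, it is divisible by $p^2$. Hence
\[
|\Disc K|\ll X^{2k+2}/Z^2=X^2/\log X .
\]
We bound the number of $f$ giving each such field. The integer $a\theta$ has norm $-a^2d$, so it generates one of $O(1)$ ideals. Its logarithmic embedding has length $O(\log X)$. Every unit other than $\pm1$ generates $K$, so its polynomial discriminant is a nonzero multiple of $\Disc K$ and its logarithmic embedding has length $\gg\log|\Disc K|$. The unit rank is at most $2$, so $K$ arises from $O(1+(\log X/\log|\Disc K|)^2)$ polynomials.

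The number of cubic fields with $|\Disc K|\le T$ is $O(T)$ \cite{DH}. The fields with $|\Disc K|\le X$ thus contribute $O(X\log^2X)$, and the others contribute $O(X^2/\log X)$.
\end{proof}

By Descartes' rule of signs, $D_0$ is defined by $\Disc f>0$, $ac>0$ and $bd>0$. Using \eqref{disc}, the areas of the parts of $D_0,D_1,D_2$ of height less than $X$, divided by $X^{k+1}$, therefore tend to
\[
1,\ \ 3,\ \ 0\quad(k=1),\qquad\qquad\frac1{12|a|},\ \ 2+\frac1{12|a|},\ \ 2-\frac1{6|a|}\quad(k=2).
\]
In particular, $D_0$ has density $\mathfrak d_\infty$ in $D_0\cup D_1$, and $\#\Sigma(X)\gg X^{k+1}$ for every family over which we average.

\section{Average $2$-torsion in class groups}\label{s6}

Here we take $L_v(f)$ to be the unramified subgroup at every place. We evaluate the masses in \S\ref{s61} and deduce Theorems \ref{t1}--\ref{t3} in \S\ref{s62}.

\subsection{The local masses}\label{s61}

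Let $f\in U(\Z_p)$ be maximal, so that $\cO=\langle1,a\theta,a\theta^2+b\theta\rangle$. Define coprime integral ideals $\fa,\fb$ by $\fa^{-1}=\cO+\theta\cO$ and $\fb=\theta\fa$. Thus $\fa$ and $\fb$ are the denominator and numerator of $\theta$. Multiplying out gives
\[
\fa^{-1}=\langle1,\theta,a\theta^2+b\theta\rangle .
\]
This has two consequences. First, $\fa^{-1}/\cO\cong\Z_p/a$. So if $p\mid a$, then $\fa=\fp^{v_p(a)}$ for a prime $\fp$ of norm $p$. The same holds for $\fb$ and $d$, by reversing $f$. Second, in the bases displayed, the pairing $\ell(xy)/a$ between $\cO$ and $\fa^{-1}$ has an antitriangular matrix with antidiagonal entries $1$. So the inverse different of $K$ is $f'(\theta)^{-1}\fa^{-1}$.

\begin{proposition}\label{hasse}
For unramified $\delta\in\cC_f(\Q_p)$, we have $e_p(A_\delta)=\chi_\delta(\fa)$ and $e_p(B_\delta)=\chi_\delta(\fb)$.
\end{proposition}

\begin{proof}
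For a $p$-adic field $L$, the square $I^2(L)$ of the fundamental ideal of the Witt ring has order $2$. We use Milnor's theorem that the trace transfer maps $I^2(L)$ isomorphically onto $I^2(\Q_p)$ \cite[Theorem 2.3]{Mi}.

For $\sigma\in K^\times$, let $T_\sigma(x)=\Tr(\sigma x^2)$. The forms $T_\sigma$ and $T_{\sigma\delta}$ have the same determinant, so their difference lies in $I^2(\Q_p)$. Put $e(\sigma)=1$ if they are isometric and $e(\sigma)=-1$ otherwise. The Witt class $(T_\sigma-T_{\sigma\delta})-(T_{\sigma\tau}-T_{\sigma\tau\delta})$ is the transfer of $\langle\sigma\rangle\langle1,-\delta\rangle\langle1,-\tau\rangle$. Milnor's theorem therefore gives
\[
e(\sigma\tau)=e(\sigma)\,\chi_\delta(\tau\cO).
\]

Suppose that $\sigma$ generates the inverse different, and represent $\delta$ by a unit congruent to $1$ modulo $4$. Then $T_\sigma$ and $T_{\sigma\delta}$ are unimodular on $\cO$ and congruent modulo $4$. For odd $p$, both are isotropic. For $p=2$, a unimodular ternary form has an orthogonal basis. Gram--Schmidt then gives diagonalisations of the two forms whose entries are units and agree modulo $4$. Hilbert symbols of $2$-adic units depend only on residues modulo $4$. So $e(\sigma)=1$ in both cases.

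It follows that $e(1/f'(\theta))=\chi_\delta(\fa)$ and $e(\theta/f'(\theta))=\chi_\delta(\fb)$. Since $A_1$ and $B_1$ are isotropic, the left-hand sides are $e_p(A_\delta)$ and $e_p(B_\delta)$.
\end{proof}

Let $r_p(f)=1$ if $p\nmid a_0$ or $p\mid c^2-4bd$, and $r_p(f)=0$ otherwise. Define $l_p(f)$ in the same way from $d_0$ and $b^2-4ac$. Then $r=\prod_pr_p$ and $l=\prod_pl_p$.

\begin{proposition}\label{mass}
We have $\Mass_p^{ij}(f)=r_p(f)^i\,l_p(f)^j$, where $0^0=1$. The ideal $\epsilon\cO$ is a square if and only if $r_p(f)=l_p(f)=1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{unram} and Proposition~\ref{hasse}, the mass is $1$ if $\fa^i\fb^j$ is trivial in $\mathcal I$, and $0$ otherwise.

If $v_p(a)$ is even, then $\fa$ is a square. If $v_p(a)$ is odd, then $\fa$ is trivial in $\mathcal I$ exactly when $p\cO$ is $\fp$ times a square. For maximal $f$, the factorisation of $p\cO$ follows that of the binary cubic form modulo $p$ (Dedekind--Kummer). That form is $y(bx^2+cxy+dy^2)$, with $\fp$ corresponding to $y$. So the condition is $p\mid c^2-4bd$. Thus $\fa$ is trivial exactly when $r_p=1$, and likewise $\fb$ is trivial exactly when $l_p=1$.

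We next show that $\fa\fb$ is trivial only if both factors are. This is clear if one of them is a square. Otherwise $\fa\fb$ has square norm but is not a square, as its factors are coprime. It is then nontrivial, because $p\cO$ has norm $p^3$.

Finally, $\epsilon\cO=ad\,\fb\fa^{-1}$ has square norm. For the same reason, it is a square exactly when $\fa\fb$ is trivial in $\mathcal I$.
\end{proof}

\subsection{Proofs of Theorems \ref{t1}, \ref{t2} and \ref{t3}}\label{s62}

By class field theory, $\#\Cl(K_f)[2]$ is the number of square classes $\delta$ for which $K_f(\sqrt\delta)/K_f$ is unramified at all places. Such a $\delta$ generates the square of an ideal and is positive at the real places, so $N\delta$ is a square. Therefore
\[
\#\Cl(K_f)[2]=\#\Sel(f)\le1+u(f)+\#\bigl(\Sel(f)\smallsetminus\{1,\epsilon\}\bigr).
\]
At infinity, $\Mass_\infty^{ij}=1/\#M_f(\R)=1/m$. By Theorems \ref{count} and \ref{sieve} and Proposition~\ref{mass}, the average of the last term is at most
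\[
\frac1m\sum_{i,j\in\{0,1\}}\ \prod_p\frac1{\Vol(\Sigma_p)}\int_{\Sigma_p}r_p^i\,l_p^j\,df .
\]
The functions $r,l,u$ are determined by locally constant conditions at infinity and at the primes dividing $2ad$. Applying Theorem~\ref{sieve} to subfamilies, their densities exist and are products of local densities. The displayed quantity is thus the limiting average of $(1+r)(1+l)/m$. This proves the inequality in Theorem~\ref{t2}.

If $\gcd(a_0,d_0)=1$, then $r$ and $l$ depend on disjoint sets of primes. If $p$ divides both $a_0$ and $d_0$, then $r_pl_p=0$, since otherwise $p$ would divide $f$. So $rl$ has average $\chi_{a,d}\rho_\Sigma\lambda_\Sigma$. The element $\epsilon$ is positive at all real places exactly when $f\in D_0\cup D_2$. So $u$ has average $\mathfrak d_\infty\mathfrak d_\Sigma$ or $\mathfrak d_\Sigma$ in the two cases. This completes the proof of Theorem~\ref{t2}. Theorem~\ref{t3} follows from it and the last assertion of Proposition~\ref{mass}.

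\medskip
For Theorem~\ref{t1}, take $a=1$ and let each $\Sigma_p$ consist of all maximal polynomials. The substitution $f(x)\mapsto-f(-x)$ preserves the field and the height, so we may take $d=-1$. Then $r=l=1$ and $\epsilon=\theta$. The bounds are $2+\mathfrak d_\infty\mathfrak d_\Sigma$ and $3+\mathfrak d_\Sigma$, where $\mathfrak d_\infty$ is $1/4$ or $1/26$. It remains to show that $\mathfrak d_\Sigma\le3/14$.

By Dedekind's criterion, $f=x^3+bx^2+cx-1$ fails to be maximal at $2$ exactly when $2\mid f'(1)$ and $4\mid f(1)$. This means $(b,c)\equiv(1,3)$ or $(3,1)\pmod4$, and leaves $14$ residue classes. If $\theta$ is unramified at $2$, then $\theta\equiv\eta^2\pmod{4\cO}$ for a unit $\eta$. Let $x^3-\xi x^2+\zeta x-\nu$ be the characteristic polynomial of $\eta$, so that $\nu$ is odd. Then
\[
(b,c)\equiv(2\zeta-\xi^2,\ \zeta^2-2\xi)\equiv(0,0),\ (3,2),\ (2,1)\text{ or }(1,3)\pmod4 .
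\]
Only three of these classes are maximal. \qed

\begin{remark}\label{dictionary}
In \cite{SSS}, $\mathfrak d_\Sigma$ is the density of $f$ for which the $\Delta$-distinguished orbit has an integral representative. That orbit consists of the pairs of forms that are degenerate on a common rational plane, so its class is $\epsilon$ by Lemma~\ref{except}. The four common zeros of $A_\delta$ and $B_\delta$ are the points $(\pm\delta_i^{-1/2})_i$ up to a common sign, so the quadratic extension attached to this pair is $K_f(\sqrt\delta)$. In Bhargava's parametrisation, the integral orbits over a maximal $f$ correspond to the extensions unramified at all finite places \cite[Theorem 2.15]{BHS}. The two definitions therefore agree. This comparison is not used in the proofs.
\end{remark}

\section{Average size of $2$-Selmer groups}

We prove Theorem~\ref{t4}. Let $L_v(f)$ be the image of the $2$-descent map $E_f(\Q_v)\to\cC_f(\Q_v)$, given by $(x,y)\mapsto x-\theta$ for $y\neq0$. Then $\Sel(f)=\Sel_2(E_f)$, and $\#L_v(f)=\#M_f(\Q_v)/|2|_v$; see \cite{BK}. Every class in $L_v(f)$ has the form $\delta=x_0-\theta$ with $f(x_0)$ a nonzero square. This is an open condition on $f$, so $L_v(f)$ is locally constant. Since $A_\delta(1)=0$, we always have $e_v(A_\delta)=1$.

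Let $p$ be odd and $f$ maximal. If $x_0\in\Z_p$, then $\cO/(x_0-\theta)\cong\Z_p/f(x_0)$, so $x_0-\theta$ generates an even power of a prime. If $x_0\notin\Z_p$, then $v_p(x_0)$ is even and $(x_0-\theta)/x_0$ is a unit. Thus $L_p(f)$ lies in the unramified subgroup, and equals it by comparing orders. So we have a system of local conditions. Proposition~\ref{mass} gives $\Mass_p^{ij}=l_p^j$, and shows that $\epsilon\in L_p(f)$ exactly when $l_p=1$.

At $v=2$ and $v=\infty$, note that $B_\delta$ is a scalar multiple of $A_{\epsilon\delta}$. So if $\epsilon\in L_v(f)$, then $\Mass_v^{ij}=1/|2|_v$. This always holds at $2$, because $d$ is a $2$-adic square and $\epsilon$ is the class of $(0,\sqrt d)$.

For three real roots in increasing order, $L_\infty$ consists of the sign patterns $(+,+,+)$ and $(+,-,-)$. For one real root, $\cC_f(\R)$ is trivial. Hence $\epsilon\in L_\infty$ unless $d<0$ and $f\in D_1$. In that case $\theta$ has signs $(-,-,+)$ and $f'(\theta)$ has signs $(+,-,+)$. So $B_\delta$ is definite for $\delta=(+,-,-)$, which gives $\Mass_\infty^{i0}=1/2$ and $\Mass_\infty^{i1}=0$.

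The polynomials with $\epsilon\in\Sel(f)$ therefore have density $\Pi\lambda_\Sigma$. By Theorems \ref{count} and \ref{sieve}, the average number of classes other than $1$ and $\epsilon$ is at most $2+2\Pi\lambda_\Sigma$. Adding $1+\Pi\lambda_\Sigma$ gives the theorem. \qed

\end{document}
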